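\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\id}{\operatorname{id}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\vq}{\mathsf{q}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\vd}{\mathsf{d}}

\title{On the impossibility of classifying locally finite Alexandroff spaces up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R. E. Stong classified finite spaces up to homotopy by their cores, and M. Kukie{\l}a extended the classification to some infinite Alexandroff spaces. We show that no such classification exists for locally finite spaces. There is a number $D$ such that, among connected Alexandroff spaces in which every point is comparable to at most $D$ points, homotopy equivalence is a complete analytic equivalence relation and contractibility is a complete analytic property. Hence these spaces cannot be classified in a Borel way by cores, by any other countable structures, or by orbits of a Polish group.

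We also answer two questions of Kukie{\l}a in the negative, and show that cores classify connected spaces of height 1, while classification is already impossible in height 2.
\end{abstract}

\section{Introduction}

A topological space is an Alexandroff space if every intersection of its open sets is open. The $T_0$ spaces with this property are the same as partially ordered sets \cite{alexandroff}. By McCord's theorem \cite{mccord}, their weak homotopy types are those of polyhedra. Their homotopy types are much finer, and are understood only in special cases.

Stong \cite{stong} proved that every finite space can be dismantled to a \emph{core}, and that two finite spaces are homotopy equivalent exactly when their cores are homeomorphic. Arenas \cite{arenas} attempted to carry this over to locally finite spaces, those in which each point is comparable to finitely many points. Kukie{\l}a \cite{kukiela} showed that the attempt fails, because a homotopy of an infinite space need not reduce to a finite sequence of comparable maps. He recovered Stong's theorem for spaces whose paths have bounded length, for countable spaces without infinite paths and, using a theorem of Li and Milner \cite{limilner}, for chain-complete spaces without infinite antichains. For locally finite spaces he obtained partial results and posed several questions. Recently Barmak and Galotto \cite{bg}, noting that cores need not exist, constructed weak cores of all Alexandroff spaces. These are not unique and retain only the weak homotopy type.

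One may still hope that a better notion of core, or some other invariant, classifies locally finite spaces. We prove that their classification problem is in fact as hard as it can be. Say that a space has \emph{valence at most $D$} if each point is comparable to at most $D$ points.

\begin{main}
There is a number $D$ such that, in the class of connected Alexandroff spaces of valence at most $D$:
\begin{enumerate}
\item homotopy equivalence is a complete analytic equivalence relation;
\item the contractible spaces form a complete analytic, hence non-Borel, set.
\end{enumerate}
\end{main}

The first part says that every analytic classification problem can be translated, in a Borel way, into the homotopy classification of these spaces. Isomorphism of separable Banach spaces is a problem of the same complexity \cite{flr}. Homeomorphism of compact metric spaces \cite{zielinski} and proper homotopy equivalence of locally finite graphs \cite{hz} are strictly simpler. The weak homotopy type plays no part: our spaces are all weakly equivalent to one wedge of circles in the first part, and are weakly contractible in the second.

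The proof makes a discrete space simulate a continuous motion. We arrange finite approximations of a spiral winding onto a circle so that homotopies can move points any finite distance along the spiral, but never onto the circle. We take countably many spirals and couple them by inequalities in at most three variables. A homotopy equivalence then amounts to a finite solution of a system of linear inequalities, and such systems can express any analytic equivalence relation.

Several ingredients come from elsewhere. We use Kukie{\l}a's infinite homotopies and the normal form of Louveau and Rosendal \cite{lr}. Approximating compacta by finite spaces is an old idea, see \cite{clader}. Cycles of prescribed lengths are a familiar source of rigidity, used for finite spaces by Barmak \cite{barmak}. That path components of continua can be non-Borel goes back to Kunen and Starbird \cite{ks}; see also \cite{huv}.

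Section \ref{sec:prelim} fixes the terminology. In Section \ref{sec:spaces} we construct the spaces and the homotopies between them. In Section \ref{sec:limits} we show how to recover the spirals from a space. The Main Theorem is proved in Section \ref{sec:main}. Section \ref{sec:cores} draws the consequences for cores and answers Questions 1 and 4 of \cite{kukiela} (numbered as in the arXiv version). The last section treats spaces of small height.

\section{Preliminaries}\label{sec:prelim}

Alexandroff spaces are assumed $T_0$ and are identified with posets, the open sets being the down-sets. We write $\omega=\{0,1,\dots\}$ and $I=[0,1]$. A family of order-preserving maps $H_t:X\to Y$, $t\in I$, is a homotopy if and only if, for all $x$ and $t$,
\begin{equation}\label{eq:homotopy}
H_{t'}(x)\leq H_t(x)\quad\text{for all $t'$ close enough to $t$.}
\end{equation}
If $Y$ is locally finite, then by compactness each set $\{H_t(x):t\in I\}$ is finite. Comparable maps are homotopic. The next lemma is a special case of a theorem in \cite[Section 4]{kukiela}. The homotopy is obtained by concatenating the homotopies from $f_N$ to $f_{N+1}$.

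\begin{lemma}\label{lem:infinite}
Let $f,f_0,f_1,\ldots:X\to Y$ be continuous maps, with $f_N(x)$ comparable to $f_{N+1}(x)$ for all $N$ and $x$. If for every $x$ we have $f_N(x)=f(x)$ for all large $N$, then $f_0\simeq f$.
\end{lemma}

Most of our spaces come from locally finite graphs. For vertices $a,b$ we write $a\approx b$ if they are equal or adjacent. A \emph{homomorphism} is a map preserving $\approx$. In a product of graphs, $\approx$ is defined coordinatewise. A \emph{closed walk of length $l$} is a sequence $a_0\approx a_1\approx\dots\approx a_l=a_0$.

Let $\X(G)$ be the poset of nonempty cliques of $G$, ordered by inclusion. If $G$ has degrees at most $d$, then $\X(G)$ has valence at most $2^{d+1}$. By \cite{mccord}, $\X(G)$ is weakly equivalent to the clique complex of $G$, naturally up to homotopy.

A \emph{multimap} $F$ from $G$ to $G'$ assigns to each vertex $a$ a nonempty clique $F(a)$, so that $F(a)\cup F(b)$ is a clique whenever $a\approx b$. Any function $f$ with $f(a)\in F(a)$ for all $a$ is a homomorphism, called a \emph{selection} of $F$. A multimap induces the continuous map $C\mapsto\bigcup_{a\in C}F(a)$. Conversely, a continuous map $\X(G)\to\X(G')$ restricts to a multimap on one-element cliques. It lies above the map induced by any selection of this multimap, and so is homotopic to it.

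A family of multimaps $(F_t)_{t\in I}$ is a \emph{deformation} if, for all $a$ and $t$, we have $F_{t'}(a)\subseteq F_t(a)$ for $t'$ close enough to $t$. By \eqref{eq:homotopy}, deformations induce homotopies and homotopies restrict to deformations. We therefore apply the words homotopic, homotopy equivalence and contractible directly to homomorphisms and graphs. They always refer to the spaces $\X(G)$.

Homomorphisms $f,f'$ are \emph{contiguous} if $a\mapsto\{f(a),f'(a)\}$ is a multimap (cf. \cite{bm}). Inserting these multimaps, we may apply Lemma \ref{lem:infinite} to sequences of homomorphisms whose consecutive terms are contiguous. On the ray $\omega$, where $n\approx n+1$, three such sequences, indexed by $N$, are
\begin{equation}\label{eq:three}
n\mapsto\min(n,N),\qquad n\mapsto\max(n,N),\qquad
n\mapsto\begin{cases}n+1&\text{if } n<N,\\ n&\text{if } n\geq N.\end{cases}
\end{equation}
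The first shows that the graphs $\omega^d$ are contractible. The third shows that $n\mapsto n+1$ is homotopic to the identity.

For descriptive set theory we refer to \cite{kechris}. Countable Alexandroff spaces are coded as partial orders on subsets of $\omega$, which form a standard Borel space. An equivalence relation $E$ is \emph{Borel reducible} to $E'$ if there is a Borel map $\varphi$ such that $xEy\Leftrightarrow\varphi(x)E'\varphi(y)$. An analytic equivalence relation is \emph{complete} if all analytic equivalence relations are Borel reducible to it. It is enough to reduce those on $2^\omega$. An analytic set is \emph{complete} if every analytic set is its preimage under a Borel map. The set of trees on $\omega$ having an infinite branch is an example \cite[27.1]{kechris}.

Sequences of integers are indexed from 1, and $x|n$ is the initial segment of $x$ of length $n$. Sequences of equal length are added and compared termwise.

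\begin{theorem}[Louveau and Rosendal \cite{lr}; see also \cite{flr}]\label{thm:lr}
For every analytic equivalence relation $E$ on $2^\omega$ there is a tree $S$ on $2\times2\times\omega$ such that:
\begin{enumerate}
\item $xEy$ if and only if there is $\alpha\in\omega^\omega$ with $(x|n,y|n,\alpha|n)\in S$ for all $n$;
\item if $(u,u',s)\in S$ and $s\leq s'$, then $(u,u',s')\in S$;
\item $(u,u,s)\in S$ whenever $u$ and $s$ have the same length;
\item if $(u,u',s)\in S$ and $(u',u'',s')\in S$, then $(u,u'',s+s')\in S$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:analytic}
Homotopy equivalence of countable locally finite spaces is analytic. Hence so is contractibility.
\end{proposition}
\begin{proof}
Code a homotopy $H$ from $X$ to $Y$ by the compact sets $K_{x,y}=\{t:H_t(x)\geq y\}$. By \eqref{eq:homotopy}, a family of compact subsets of $I$ is such a code if and only if the following hold.
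\begin{itemize}
\item For each $x$, only finitely many $K_{x,y}$ are nonempty.
\item $K_{x,y}\subseteq K_{x',y}$ whenever $x\leq x'$.
\item $\bigcap_{y\in B}K_{x,y}\subseteq\bigcup_{y\notin B}K_{x,y}$ for each $x$ and each finite $B\subseteq Y$ that is not a principal down-set (the empty intersection being $I$).
\end{itemize}
These conditions are Borel, and $H_0,H_1$ are Borel functions of the code. So homotopy equivalence is defined by existential quantifiers over two maps and two codes, followed by a Borel condition.
\end{proof}

\section{Some spaces of bounded valence}\label{sec:spaces}

Consider the compact spiral
\[\Sigma=\{(e^{2\pi ir},e^{-r}):r\geq0\}\cup(S^1\times\{0\})\subseteq\mathbb{C}\times\mathbb{R}=\mathbb{R}^3.\]
For $z=(\zeta,\xi)\in\Sigma$ and $t\geq0$ put
\[\rho(z)=-\log\xi\in[0,\infty],\qquad z+t=(e^{2\pi it}\zeta,e^{-t}\xi).\]
The function $\rho$ is continuous, $\rho(z+t)=\rho(z)+t$, and $z\mapsto z+t$ does not increase distances. We call $z$ \emph{finite} if $\rho(z)<\infty$. The space $\Sigma$ has two path components: the ray of finite points and the circle. We write $0$ for the point with $\rho=0$, and also for the point of a power of $\Sigma$ with all coordinates $0$.

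For integers $p\leq0$ let $\U_p=\{\Sigma\}$. For $p\geq1$ let $\U_p$ consist of the nonempty intersections of $\Sigma$ with the closed, axis-parallel cubes that have edge $2\cdot4^{-p}$ and vertices in $4^{-p}\mathbb{Z}^3$. These finite closed covers have the following properties.
\begin{itemize}
\item[(U1)] Members of $\U_p$ have diameter at most $4^{1-p}$.
\item[(U2)] Every subset of $\Sigma$ of diameter at most $4^{-p}$ lies in a member of $\U_p$.
\item[(U3)] If $|p-p'|\leq7$, the number of members of $\U_{p'}$ that meet a given member of $\U_p$ is bounded by an absolute constant.
\end{itemize}
In particular, if $U\in\U_p$ and $t\geq0$, then $U+t$ lies in a member of $\U_{p-1}$. For each $p$ and each $U\in\U_p$ fix a \emph{parent} of $U$, that is, a member of $\U_{p-1}$ containing it.

A \emph{position} is a pair $g=(i,j)\in\omega^2$. It lies in \emph{column} $i$ and \emph{row} $j$, and we put $|g|=\max(i,j)$. The set $V$ of \emph{variables} consists of:
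\begin{itemize}
\item $\vq$, which is \emph{present} at every position;
\item $\vc_j$ for $j\geq1$, present at all positions of row $j$;
\item $\vd_{ij}$ for $i,j\geq1$, present at $(i,j-1)$ and $(i,j)$.
\end{itemize}
The set $V_g$ of variables present at $g$ has at most four elements.

\begin{definition}
A \emph{system} is a family $R=(R_g)_{g\in\omega^2}$ of closed sets $R_g\subseteq\Sigma^V$, called \emph{constraints}, such that:
\begin{itemize}
\item membership in $R_g$ depends only on the coordinates in $V_g$;
\item $R_g$ contains all points whose coordinates all lie on the circle;
\item $R_g=\Sigma^V$ for $g$ in column 0.
\end{itemize}
A \emph{solution} of $R$ is a point of $\bigcap_gR_g$.
\end{definition}

A \emph{label} is a pair $\lambda=(g,k)$, where $g$ is a position and $k\in\omega^V$ vanishes outside $V_g$. Put $\|\lambda\|=\max_vk_v$. The labels form a graph $\Lambda$, in which $\lambda\approx\lambda'$ if corresponding coordinates of $g$ and of $k$ differ by at most 1. We enlarge $\Lambda$ in two ways.
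\begin{itemize}
\item $\Lambda^\circ$ is obtained by attaching two cycles at each label. All these cycles have different lengths, at least 4.
\item $\Lambda^*$ is obtained by attaching a \emph{wheel} at each label $\lambda$. The wheel consists of a 4-cycle through $\lambda$, its \emph{rim}, and a \emph{hub} adjacent to the four vertices of the rim.
\end{itemize}
Each cycle or wheel meets the rest of the graph only in its label. A new vertex $\mu$ inherits $g$ and $k$ from the label at which it is attached. Given a system $R$, we put $R_\mu=R_g$, except that for a hub we put $R_\mu=\{z\in R_g:\rho(z_\vq)\geq1\}$. All these sets are nonempty.

\begin{definition}
Let $\Gamma$ be $\Lambda^\circ$ or $\Lambda^*$, and let $R$ be a system. The vertices of the graph $G(\Gamma,R)$ are the triples $(\mu,n,\sigma)$, where
\[\mu\in\Gamma,\qquad n\in\omega,\qquad \sigma=\prod_{v\in V}\sigma_v\ \text{ with }\ \sigma_v\in\U_{6k_v-n},\qquad \sigma\cap R_\mu\neq\emptyset.\]
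We put $(\mu,n,\sigma)\approx(\mu',n',\sigma')$ if $\mu\approx\mu'$, $|n-n'|\leq1$ and $\sigma\cap\sigma'\neq\emptyset$.

The vertex $(\mu,n,\sigma)$ lies \emph{over} $\mu$ and has \emph{level} $n$, \emph{box} $\sigma$ and \emph{$v$-side} $\sigma_v$. The number $6k_v-n$ is its \emph{precision} in $v$.
\end{definition}

Let $B$ be an induced subgraph of $\Gamma$. Suppose that an endomorphism of $B\times\omega$ increases no precision and leaves the sets $R_\mu$ unchanged. Then it \emph{lifts} to the part of $G(\Gamma,R)$ over $B$: replace each side by its iterated parent of the required precision. Boxes only grow under this operation, so lifts are homomorphisms and contiguous maps have contiguous lifts. The lift of $(\mu,n)\mapsto(\mu,n+1)$ is called the \emph{shift}.

\begin{lemma}\label{lem:basic}
Let $G=G(\Gamma,R)$.
\begin{enumerate}
\item The degrees of $G$ are bounded by an absolute constant.
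\item The shift is homotopic to the identity.
\item The graph $\Lambda$ and the part of $G$ over $\Lambda$ are contractible.
\item The projection $G\to\Gamma$ is a weak homotopy equivalence. Thus $G$ is connected. It is weakly contractible if $\Gamma=\Lambda^*$, and weakly equivalent to the wedge of the attached cycles if $\Gamma=\Lambda^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The graph $\Gamma\times\omega$ has bounded degrees. Precisions at adjacent vertices differ by at most 7, and at most four precisions of a vertex are positive. Now use (U3).

(2) Lift the third sequence in \eqref{eq:three}, acting on levels, and apply Lemma \ref{lem:infinite}.

(3) Lift the maps $((g,k),n)\mapsto((g,\min(k,N)),n)$. By Lemma \ref{lem:infinite}, the identity is homotopic to a map into the subgraph where $k=0$. That subgraph is a copy of $\omega^3$. The same argument applies to $\Lambda$.

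(4) Let $B\subseteq\Gamma$ be finite and let $G_B$ be the part of $G$ over $B$. For large $N$ no precision over $B\times[N,\infty)$ is positive, so the vertices of $G_B$ of level at least $N$ form a copy of $B\times[N,\infty)$. The lifts of the second sequence in \eqref{eq:three} deform $G_B$ onto this copy in $N$ steps. Hence $G_B\to B$ is a homotopy equivalence. Compact subsets of clique complexes lie over finite sets $B$, so the projection is a weak equivalence. The rest follows from (3).
\end{proof}

We fix $D$ so that all the spaces $\X(G(\Gamma,R))$ have valence at most $D$.

A vector $\eta\in[0,\infty)^V$ acts on $\Sigma^V$ coordinatewise. Write $R+\eta\subseteq R'$ if $R_g+\eta\subseteq R'_g$ for all $g$. In this case, for $l\geq1$, define
\[\Phi^l_\eta(\mu,n,\sigma)=\{(\mu,n+l,\sigma')\in G(\Gamma,R'):\sigma'\supseteq\sigma+\eta\}.\]
Boxes $\sigma'\supseteq\sigma+\eta$ of the right precision exist by (U1) and (U2), and they automatically meet $R'_\mu$. If two boxes have a common point $z$, all boxes assigned to them contain $z+\eta$. Thus $\Phi^l_\eta$ is a multimap. We call $R$ \emph{$\eta$-invariant} if $R+t\eta\subseteq R$ for all $t\geq0$.

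\begin{lemma}\label{lem:flow}
If $R$ is $\eta$-invariant, then every selection of $\Phi^l_\eta$ is homotopic to the identity of $G(\Gamma,R)$. If $R$ and $R'$ are $\eta$-invariant, $R+\eta\subseteq R'$ and $R'+\eta\subseteq R$, then $G(\Gamma,R)\simeq G(\Gamma,R')$.
\end{lemma}
\begin{proof}
For a given vertex $(\mu,n,\sigma)$ there are finitely many vertices $(\mu,n+l,\sigma')$. For each of them the set of $t$ with $\sigma+t\eta\subseteq\sigma'$ is closed. Hence $(\Phi^l_{t\eta})_{t\in I}$ is a deformation. The $l$-th power of the shift is a selection of $\Phi^l_0$, so the first claim follows from Lemma \ref{lem:basic}(2).

For the second claim take selections of $\Phi^1_\eta$ in both directions. Their two compositions are selections of $\Phi^2_{2\eta}$.
\end{proof}

\section{Limits}\label{sec:limits}

We now recover information about a system from homotopies of its graph. A homomorphism \emph{preserves labels} if, for every $\lambda\in\Lambda$, it sends vertices over $\lambda$ to vertices over $\lambda$.

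\begin{lemma}\label{lem:labels}
Every homomorphism $f:G(\Lambda^\circ,R)\to G(\Lambda^\circ,R')$ that is a homotopy equivalence preserves labels.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(4), the first homology group of either clique complex is free abelian on the attached cycles. The coefficient of a cycle $C$ in the class of a closed walk is the signed number of times its projection crosses any given edge of $C$. So a walk with nonzero coefficient has length at least $|C|$, and if its length is $|C|$, it stays over $C$.

If $C$ is attached at $\lambda$, every vertex $a$ over $\lambda$ lies on a closed walk $W$ of length $|C|$ representing $C$: keep the level and the box fixed. It follows that the subgroup generated by the closed walks shorter than $|C|$ is spanned by the cycles shorter than $C$.

The isomorphism $f_*$ and its inverse are induced by homomorphisms, so both preserve this subgroup. The class of $W$ is outside the subgroup, hence so is the class of $fW$. Therefore $fW$ has a nonzero coefficient at a cycle of length at least $|C|$. As $fW$ has length $|C|$, this cycle is $C$, and $f(a)$ lies over $C$. Finally, the two cycles attached at $\lambda$ meet only in $\lambda$.
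\end{proof}

Fix a position $g$ in column 0. Give $\Sigma^{V_g}$ the maximum metric, and regard boxes of vertices at position $g$ as its subsets. Let $\lambda_m=(g,k)$, where $k_v=m$ for all $v\in V_g$. A \emph{thread} is a sequence of vertices $b=(b_m)_{m\in\omega}$ with $b_m$ over $\lambda_m$ and $b_m\approx b_{m+1}$.

If $b_0$ has level at most $h$, then $b_m$ has level at most $m+h$, and its box has diameter at most $4^{1+h-5m}$. Consecutive boxes meet, so they converge to a point $\lim b\in\Sigma^{V_g}$, and
\begin{equation}\label{eq:thread}
\text{every point of the box of $b_m$ is within $4^{2+h-5m}$ of $\lim b$.}
\end{equation}
There is no constraint at $g$. So every point $z$ is the limit of a thread of level 0: take any boxes containing $z$.

\begin{lemma}\label{lem:bar}
For a label-preserving homomorphism $f:G(\Lambda^\circ,R)\to G(\Lambda^\circ,R')$, the formula $\bar f(\lim b)=\lim fb$ defines a continuous self-map of $\Sigma^{V_g}$. The operation $f\mapsto\bar f$ respects composition and takes the same value on contiguous homomorphisms. If $f$ is a homotopy equivalence, then so is $\bar f$, and all coordinates of $\bar f(0)$ are finite.
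\end{lemma}
\begin{proof}
Let $b,b'$ be threads with the same limit. For large $m$, the levels of $b_m$ and $b'_m$ are less than $2m$, and by \eqref{eq:thread} the union of their boxes has diameter at most $4^{-4m}$. By (U2), this union lies in the box of a vertex of level $2m$ over $\lambda_m$. Both $b_m$ and $b'_m$ are joined to that vertex by at most $2m$ edges over $\lambda_m$: apply the shift up to level $2m-1$ and take one more step.

Consequently $fb_m$ and $fb'_m$ are joined by at most $4m$ edges over $\lambda_m$. The levels along this path are at most $5m+h'$, where $h'$ is the level of $fb_0$. So its boxes have diameter at most $4^{1+h'-m}$. Since $(4m+1)4^{1+h'-m}\to0$, we get $\lim fb=\lim fb'$. Thus $\bar f$ is well defined, and it clearly respects composition. Contiguous homomorphisms send a thread to termwise adjacent threads, which have the same limit.

Next let $(F_t)$ be a deformation such that all selections of all $F_t$ preserve labels. The selections of $F_t$ are contiguous, so they define one map $\bar F_t$. We claim that $\bar F_t(z)$ is jointly continuous in $(z,t)$.

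All threads of level 0 start at the same vertex $b_0$. Let $h$ bound the levels in the finite set $\bigcup_tF_t(b_0)$. Given $z,t$ and $m$, use (U2) to choose a vertex $b_m$ of level 0 over $\lambda_m$ whose box is a neighbourhood of $z$. Each $z'$ in this box is the limit of a thread of level 0 through $b_m$. For $t'$ close to $t$, pick a vertex in $F_{t'}(b_m)\subseteq F_t(b_m)$. By \eqref{eq:thread}, both $\bar F_t(z)$ and $\bar F_{t'}(z')$ are within $4^{2+h-5m}$ of every point of its box. This proves the claim. Constant deformations give the continuity of $\bar f$.

By Lemma \ref{lem:labels}, the claim applies to all deformations starting at the identity. So if $f$ is a homotopy equivalence, then $\bar f$ is one too. It must preserve the only simply connected path component of $\Sigma^{V_g}$, which consists of the points with all coordinates finite.
\end{proof}

We also need limits at the constrained positions. For $m_0\in\omega$ and a set of positions $P$, let
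\[L(m_0,P)=\{\lambda=(g,k)\in\Lambda:\ g\in P,\ \ k_\vq=\|\lambda\|\geq\max(m_0,|g|)\}.\]
An \emph{$h$-section} over this set is a family of vertices $b_\lambda$ of $G(\Gamma,R)$ such that $b_\lambda$ lies over $\lambda$ and has level at most $2\|\lambda\|+h$, and $b_\lambda\approx b_{\lambda'}$ whenever $\lambda\approx\lambda'$. Put
\[\delta_m=4^{1+h-4m},\qquad \varepsilon_m=\sum_{l\geq m}(2l+3)\delta_l.\]
If $k_v=\|\lambda\|=m$, the $v$-side of $b_\lambda$ has diameter at most $\delta_m$. Note that $\varepsilon_m\to0$.

\begin{lemma}\label{lem:section}
An $h$-section over $L(m_0,P)$ determines points $z^g\in\Sigma^{V_g}$, $g\in P$, with the following properties.
\begin{enumerate}
\item If $\lambda=(g,k)\in L(m_0,P)$, $v\in V_g$ and $k_v=\|\lambda\|=m$, then every point of the $v$-side of $b_\lambda$ is within $\varepsilon_m$ of $z^g_v$.
\item $z^g$ satisfies the constraint $R_g$.
\item If $g,g'\in P$ are adjacent and $v\in V_g\cap V_{g'}$, then $z^g_v=z^{g'}_v$.
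\end{enumerate}
\end{lemma}
\begin{proof}
Fix $g$ and $v\in V_g$. For $m\geq\max(m_0,|g|)$, let $A_m$ be the union of the $v$-sides of the $b_\lambda$ with $\lambda=(g,k)$ and $k_\vq=k_v=\|\lambda\|=m$. Any two such labels are joined by at most $m$ edges through such labels. So $A_m$ has diameter at most $(m+1)\delta_m$. It also meets $A_{m+1}$. Hence the sets $A_m$ converge to a point $z^g_v$ satisfying (1).

For (2), take $k$ equal to $m$ on all of $V_g$. The corresponding boxes meet the closed set $R_g$ and converge to $z^g$. For (3), take $k$ equal to $m$ on $\{\vq,v\}$ and to $0$ elsewhere, and note that $(g,k)\approx(g',k)$.
\end{proof}

Sections arise as follows. For each label $\lambda=(g,k)$ with $0\in R_g$, fix a vertex $a_\lambda$ of level 0 over $\lambda$ whose box contains $0$. Adjacent labels give adjacent vertices. Let $o$ be the vertex of level 0 over the label $((0,0),0)$. We can walk from $o$ to $a_\lambda$ by first moving to the position $g$ with $k=0$, and then raising $k$. Hence
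\begin{equation}\label{eq:distance}
\text{$a_\lambda$ is at distance at most $2\|\lambda\|$ from $o$ whenever $|g|\leq\|\lambda\|$.}
\end{equation}

\section{Homotopy types}\label{sec:main}

Enumerate as $(u^i,w^i)$, $i\geq1$, all pairs in which $u^i$ is a nonempty finite sequence of zeros and ones and $w^i$ is a sequence of positive integers of the same length $n_i$. For a sequence $\alpha$ of nonnegative reals put
\[\langle\alpha\rangle_i=\sum_{j=1}^{n_i}\frac{\alpha_j}{w^i_j}.\]
In constraints on $z\in\Sigma^V$ we abbreviate $\rho(z_v)$ to $\rho(v)$. All systems in this section agree outside row 0. At a position $(i,j)$ with $i\geq1$ and $1\leq j\leq n_i$, the constraint is
\begin{equation}\label{eq:adder}
\rho(\vd_{ij})\leq\frac{\rho(\vc_j)}{w^i_j}+\rho(\vd_{i,j+1}),
\end{equation}
with the last term omitted when $j=n_i$. The other positions outside row 0 are unconstrained. If $\rho(\vc_j)=\beta_j<\infty$ for all $j$, then the constraints \eqref{eq:adder} in column $i$ imply
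\begin{equation}\label{eq:sum}
\rho(\vd_{i1})\leq\langle\beta\rangle_i.
\end{equation}
Define $\eta^\alpha\in[0,\infty)^V$ by
\[\eta^\alpha(\vq)=1,\qquad\eta^\alpha(\vc_j)=\alpha_j,\qquad\eta^\alpha(\vd_{ij})=\sum_{j\leq l\leq n_i}\frac{\alpha_l}{w^i_l}.\]
Adding $t\eta^\alpha$, for $t\geq0$, preserves \eqref{eq:adder}. Moreover $\eta^\alpha(\vd_{i1})=\langle\alpha\rangle_i$.

The following is the first of our two main results.

\begin{theorem}\label{thm:equivalence}
For every analytic equivalence relation $E$ on $2^\omega$ there is a continuous assignment $x\mapsto X_x$ of connected spaces of valence at most $D$, all of the same weak homotopy type, such that $xEy$ if and only if $X_x\simeq X_y$.
\end{theorem}
\begin{proof}
Take $S$ from Theorem \ref{thm:lr} and put
\[p_i(x)=\inf\Big(\{1\}\cup\{r\geq0:\ (u^i,x|n_i,s)\in S\text{ for some }s\leq rw^i\}\Big).\]
Let $R^x$ be the system whose constraint at $(i,0)$, for $i\geq1$, is
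\[\rho(\vd_{i1})\geq p_i(x).\]
Let $X_x=\X(G(\Lambda^\circ,R^x))$. All these spaces are subspaces of the countable space given by the system without constraints. Whether a given point belongs to $X_x$ depends on finitely many terms of $x$. So the assignment is continuous. The claims on connectedness, valence and weak type follow from Lemma \ref{lem:basic}.

Suppose $xEy$. By Theorem \ref{thm:lr}(1) and (2), there is one $\alpha$ such that both $(x|n,y|n,\alpha|n)$ and $(y|n,x|n,\alpha|n)$ are in $S$ for all $n$. We have $\alpha|n_i\leq\langle\alpha\rangle_iw^i$. So Theorem \ref{thm:lr}(4) gives
\[|p_i(x)-p_i(y)|\leq\langle\alpha\rangle_i\quad\text{for all } i.\]
Hence $R^x+\eta^\alpha\subseteq R^y$ and $R^y+\eta^\alpha\subseteq R^x$. Both systems are $\eta^\alpha$-invariant, and Lemma \ref{lem:flow} yields $X_x\simeq X_y$.

Conversely, let $f:G(\Lambda^\circ,R^x)\to G(\Lambda^\circ,R^y)$ be a homomorphism that is a homotopy equivalence. Let $P=\{g:0\in R^x_g\}$. This set contains column 0 and every row $j\geq1$. It also contains every column $i$ with $u^i=x|n_i$, since then $p_i(x)=0$ by Theorem \ref{thm:lr}(3).

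By Lemma \ref{lem:labels} and \eqref{eq:distance}, the vertices $f(a_\lambda)$ form an $h$-section over $L(0,P)$, where $h$ is the level of $f(o)$. Let $z^g$ be the points given by Lemma \ref{lem:section}. For $g=(0,j)$ we have $z^g=\bar f(0)$, so by Lemma \ref{lem:bar} the number $\beta_j=\rho(z^{(0,j)}_{\vc_j})$ is finite for each $j\geq1$. By Lemma \ref{lem:section}(3), the variable $\vc_j$ has the same value all along row $j$, and the two values of $\vd_{ij}$ agree whenever column $i$ lies in $P$. The points $z^g$ satisfy the constraints of $R^y$. Thus \eqref{eq:sum} gives
\[p_i(y)\leq\langle\beta\rangle_i\quad\text{whenever }u^i=x|n_i.\]

Choose positive integers $w_1,w_2,\ldots$ with $\sum_j\beta_j/w_j<1$. For $n\geq1$ take $i$ with $(u^i,w^i)=(x|n,w|n)$. Then $p_i(y)<1$, so $(x|n,y|n,s)\in S$ for some $s\leq w|n$. Hence $(x|n,y|n,w|n)\in S$. This holds for every $n$, so $xEy$.
\end{proof}

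A contractible space has no homology with which to hold the labels in place. For the second main result we therefore use wheels. They hold the labels until the variable $\vq$ has advanced, and then release them.

\begin{theorem}\label{thm:contractible}
There is a continuous assignment $T\mapsto Y_T$, from trees on $\omega$ to weakly contractible spaces of valence at most $D$, such that $Y_T$ is contractible if and only if $T$ has an infinite branch.
\end{theorem}
\begin{proof}
Call $i\geq1$ \emph{active} if $T$ has no node $s$ of length $n_i$ with $s\leq w^i$. Let $R^T$ be the system whose constraint at $(i,0)$ is
\[\rho(\vq)\leq\rho(\vd_{i1})\]
if $i$ is active, with no constraint there otherwise. Put $G=G(\Lambda^*,R^T)$ and $Y_T=\X(G)$. Whether $i$ is active depends on finitely many nodes, so the assignment is continuous. Lemma \ref{lem:basic} gives the valence bound and weak contractibility.

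Suppose $\alpha$ is a branch of $T$. If $i$ is active, then $\alpha_j>w^i_j$ for some $j\leq n_i$, so $\langle\alpha\rangle_i>1$. Hence $R^T$ is $\eta^\alpha$-invariant. By Lemma \ref{lem:flow}, a selection $f$ of $\Phi^1_{\eta^\alpha}$ is homotopic to the identity.

Since $\eta^\alpha(\vq)=1$, the box of each vertex $f(a)$ satisfies the hub constraint of its wheel. Let $f_1(a)$ be obtained from $f(a)$ by moving it over the hub, unless it lies over a label, in which case $f_1(a)=f(a)$. Let $f_2(a)$ be obtained by moving $f(a)$ over the label at which its wheel is attached. Levels and boxes are left unchanged. Then $f$ is contiguous to $f_1$, and $f_1$ is contiguous to $f_2$. The image of $f_2$ lies over $\Lambda$, so $G$ is contractible by Lemma \ref{lem:basic}(3).

Now suppose that $T$ has no infinite branch, and that $(F_t)$ is a deformation from the identity of $G$ to a constant map. We reach a contradiction in four steps.

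\emph{Step 1: every solution $z$ of $R^T$ with finite coordinates has $z_\vq=0$.} Otherwise choose positive integers $w_j$ with $\sum_j\rho(z_{\vc_j})/w_j<\rho(z_\vq)$. By \eqref{eq:sum}, no $i$ with $w^i=w|n_i$ is active. So for every $n$ the tree $T$ has a node $s\leq w|n$ of length $n$. K\"onig's lemma then gives a branch.

\emph{Step 2: release times.} The point $0$ is a solution, so $a_\lambda$ is defined for all labels $\lambda$. For $\mu$ on the rim at $\lambda$, let $a_\mu$ be the vertex over $\mu$ with the same level and box as $a_\lambda$. Let $h-2$ bound the levels in the finite set $\bigcup_tF_t(o)$. Choose $m_0$ with $\varepsilon_{m_0}<1/4$, and put $L=L(m_0,\omega^2)$. By \eqref{eq:distance}, if $\lambda\in L$ and $\mu$ is on its rim, then all vertices of all $F_t(a_\mu)$ have level at most $2\|\lambda\|+h$.

Call $\lambda\in L$ \emph{intact} at time $t$ if $F_t(a_\mu)$ lies entirely over $\mu$ for each of the four rim vertices $\mu$. The set of such times is open in $I$, contains $0$ and does not contain $1$. Let $\tau_\lambda>0$ be the first time at which $\lambda$ is not intact.

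At $t=\tau_\lambda$, each $F_t(a_\mu)$ contains $F_{t'}(a_\mu)$ for slightly smaller $t'$. So it still contains a vertex over $\mu$. Any vertex of $F_t(a_\mu)$ is therefore equal or adjacent to vertices over $\mu$ and over both rim neighbours of $\mu$. This forces it to lie over $\mu$ or over the hub. Since $\lambda$ is not intact, some such vertex lies over the hub. We conclude:
\begin{itemize}
\item[($*$)] For $t\leq\tau_\lambda$ the clique $F_t(a_\lambda)$ contains a vertex over $\lambda$. For $t=\tau_\lambda$, any such vertex is joined to a vertex over the hub by a path with at most two edges, lying over the wheel and inside $\bigcup_\mu F_t(a_\mu)$.
\end{itemize}

\emph{Step 3: a path of solutions.} Let $t^*=\inf_{\lambda\in L}\tau_\lambda$. For $t\leq t^*$ choose $b_\lambda(t)\in F_t(a_\lambda)$ over $\lambda$. These vertices form an $h$-section over $L$. Each variable is present on a connected set of positions, so Lemma \ref{lem:section} gives a solution $z(t)$. Clearly $z(0)=0$.

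Each coordinate $z_v(t)$ is continuous on $[0,t^*]$. Indeed, take $\lambda=(g,k)\in L$ with $v\in V_g$ and $k_v=\|\lambda\|=m$ large. For $t'$ close to $t$, both $b_\lambda(t')$ and $b_\lambda(t)$ lie in the clique $F_t(a_\lambda)$. Their boxes meet, so $z_v(t')$ is within $2\varepsilon_m$ of $z_v(t)$. It follows that all coordinates of $z(t^*)$ are finite. By Step 1, $z_\vq(t^*)=0$.

\emph{Step 4: no label can be released.} Let $\kappa\in L$ be the label at position $(0,0)$ with $k_\vq=m_0$. By the definition of $t^*$, there is $\lambda\in L$ such that
\[F_t(a_\kappa)\subseteq F_{t^*}(a_\kappa)\quad\text{for all }t\in[t^*,\tau_\lambda].\]
Join $\kappa$ to $\lambda$ by a path in $L$: first raise $k_\vq$ to $\|\lambda\|$, then move to the position of $\lambda$, then raise the other coordinates of $k$ simultaneously. For each $l$, this path has at most $2l+1$ labels of norm $l$. Let $\lambda'$ be a label on the path for which $\tau=\tau_{\lambda'}$ is least. Then $\tau\in[t^*,\tau_\lambda]$.

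Apply ($*$) at time $\tau$ to the labels of the path from $\kappa$ to $\lambda'$. We obtain a path in $G$ from a vertex of $F_\tau(a_\kappa)$ to a vertex over a hub. For each $l\geq m_0$, at most $2l+3$ of its vertices lie over wheels at labels of norm $l$, and their $\vq$-sides have diameter at most $\delta_l$. So the diameters of all its $\vq$-sides add up to at most $\varepsilon_{m_0}$.

The first vertex of this path belongs to $F_{t^*}(a_\kappa)$. Hence its $\vq$-side meets that of $b_\kappa(t^*)$, which lies within $\varepsilon_{m_0}$ of $z_\vq(t^*)=0$. The $\vq$-side of the last vertex contains a point with $\rho\geq1$. This point is therefore within $2\varepsilon_{m_0}<1/2$ of $0$. But the last coordinates of the two points of $\Sigma$ differ by at least $1-e^{-1}>1/2$, a contradiction.
\end{proof}

Theorems \ref{thm:equivalence} and \ref{thm:contractible}, together with Proposition \ref{prop:analytic}, prove the Main Theorem.

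\section{Cores}\label{sec:cores}

The axiom of choice picks a representative of each homotopy type, so a classification is meaningful only under some regularity assumption. Call a map \emph{universally Baire measurable} if its composition with every continuous map from a Polish space is Baire measurable. All Borel maps have this property.

\begin{corollary}\label{cor:nocores}
Consider the connected spaces of valence at most $D$.
\begin{enumerate}
\item Their homotopy equivalence is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.
\item There is no universally Baire measurable assignment $X\mapsto X^C$ of countable structures, such as countable posets, for which $X\simeq Y$ if and only if $X^C\cong Y^C$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Orbits are Borel \cite[15.14]{kechris}, while the contractible spaces form a class that is not Borel.

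(2) Apply Theorem \ref{thm:equivalence} to the relation $\sum_n|x_n-y_n|/n<\infty$ on $2^\omega$. By Hjorth's turbulence theorem \cite[Chapter 3]{hjorth}, this relation has no Baire measurable classification by countable structures.
\end{proof}

The classifications in \cite{stong} and \cite{kukiela} rest on one property of cores: the only self-map of a core that is homotopic to the identity is the identity. We show that a homotopy type may contain no space with this property. We also answer Question 1 of \cite{kukiela}, which asks whether the components of function spaces between Alexandroff spaces are path connected.

\begin{theorem}\label{thm:nocore}
Let $R$ be the system without constraints and let $X=\X(G(\Lambda^\circ,R))$.
\begin{enumerate}
\item $X$ is not homotopy equivalent to any topological space whose only self-map homotopic to the identity is the identity.
\item In $C(X,X)$ with the compact-open topology, the component of $\id_X$ contains a map that is not a homotopy equivalence. In particular, this component is not path connected.
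\end{enumerate}
\end{theorem}
\begin{proof}
We use Lemma \ref{lem:bar} at the position $(0,0)$, where $\Sigma^{V_g}=\Sigma$. For a self-equivalence of $X$, the bar is defined through any selection, and it still respects composition. Let $f_N$ be a selection of $\Phi^1_\eta$, where $\eta$ is constantly $N$. Then $f_N\simeq\id$ and $\bar f_N(z)=z+N$.

(1) Suppose $C$ is such a space, with mutually inverse homotopy equivalences $i:C\to X$ and $r:X\to C$. Then $ri=rf_1i=\id_C$. So $\pi=ir$ satisfies $\pi\pi=\pi=\pi f_1\pi$. The map $\bar\pi$ is an idempotent homotopy equivalence of $\Sigma$. Its image is connected and meets both the ray and the circle. Hence $\bar\pi$ fixes all finite points with $\rho$ large enough. For such a point $z$ we get $z=\bar\pi\bar f_1\bar\pi(z)=z+1$, which is absurd.

(2) Each vertex has finitely many possible images under the maps $f_N$. So a subsequence is eventually constant at every vertex, with a label-preserving limit $f$. The compact-open topology is that of pointwise convergence, and homotopy classes are its path components \cite[Section 4]{kukiela}. Thus $f$ lies in the component of $\id_X$.

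Let $b$ be a thread whose boxes contain $0$. The box of $fb_m$ is closed and contains $0+N$ for infinitely many $N$, so it meets the circle. Hence $\bar f(0)$ is not finite. By Lemma \ref{lem:bar}, $f$ is not a homotopy equivalence.
\end{proof}

Question 4 of \cite{kukiela} asks whether a contractible Alexandroff space, in particular a locally finite one, must have a point as a strong deformation retract. The answer is no, even for bounded valence.

\begin{example}
Regard $\mathbb{Z}/4$ as a 4-cycle. Let $\beta_n:\mathbb{Z}/4\to\mathbb{Z}/4$ be constantly $0$ for even $n$ and the identity for odd $n$. Define a graph $G$ on $\omega\times\mathbb{Z}/4$ by putting $(n,a)\approx(n,b)$ if $a\approx b$, and $(n,a)\approx(n+1,b)$ if $\beta_n(a)\approx b$.

Let $f_N$ send $(n,a)$ to $(n+1,\beta_n(a))$ for $n<N$ and fix the other vertices. Consecutive maps $f_N$ are contiguous homomorphisms, so their limit is homotopic to the identity. The square of the limit maps $G$ into the ray $\omega\times\{0\}$. Hence $\X(G)$ is contractible.

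Suppose that a point of $\X(G)$, that is, a clique $C$, is a strong deformation retract. The corresponding deformation maps each ball $B_r$ of radius $r$ around $C$ into itself, so $B_r$ is contractible. Choose $r\geq2$ so that the largest first coordinate $m$ in $B_r$ is even. Then $B_r$ contains the whole cycle $\{m\}\times\mathbb{Z}/4$. It retracts onto this cycle by $(n,a)\mapsto(m,\beta_{m-1}\cdots\beta_n(a))$, a contradiction.
\end{example}

\section{Other results}

\subsubsection*{Spaces of height 1}

The spaces above have bounded, but large, height. If we drop local finiteness, we can say exactly at which height classification breaks down. Walks in a poset are taken in its comparability graph.

Let $X$ be connected and of height at most 1. If its graph is a tree, let $X^C$ be a point. Otherwise let $X^C$ consist of the points that lie on cyclically reduced closed walks of positive length.

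\begin{proposition}
Connected spaces $X,Y$ of height at most 1 are homotopy equivalent if and only if $X^C$ and $Y^C$ are homeomorphic.
\end{proposition}
\begin{proof}
The graph of $X$ is obtained from that of $X^C$ by attaching trees. The retractions onto the sets of points within distance $N$ of $X^C$ satisfy Lemma \ref{lem:infinite}, as in the treatment of trees in \cite{kukiela}. So $X\simeq X^C$.

It remains to show that a homotopy $H$ starting at the identity of $X^C$ is constant. Let $W$ be a cyclically reduced closed walk of positive length. The walk $H_tW$ has the same length and, by \cite{mccord}, the same free homotopy class in the graph. So it is also cyclically reduced, and it alternates between minimal and maximal points. Two alternating walks coincide if one is termwise below the other. By \eqref{eq:homotopy}, $H_tW$ is locally constant in $t$, hence equal to $W$.
\end{proof}

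\subsubsection*{Spaces of height 2}

\begin{theorem}
Every analytic equivalence relation is Borel reducible to homotopy equivalence of countable connected spaces of height 2.
\end{theorem}
\begin{proof}
Let $E$ and $S$ be as in Theorem \ref{thm:lr}. For $j\geq1$ let $K_j$ be a copy of the Khalimsky half-line: the set $\omega$, with each even number placed above its neighbours. Inequalities between its elements below refer to the usual order of $\omega$. The space $Z_x$ consists of the half-lines $K_j$ and the following points.
\begin{itemize}
\item For each $j$, two maximal points of \emph{types} $j$ and $j'$, above all of $K_j$.
\item For each $n\geq1$ and each $(u,x|n,s)\in S$, a maximal point $m_{u,s}$ of \emph{type} $u$. It is above the points $r\geq2s_j-1$ of $K_j$, for all $j\leq n$.
\item A further maximal point $o$ and, for each point $m$ having a type, a new point lying below $m$ and $o$ only.
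\item For each point $m$ having a type, two crowns (cyclic fences) that have $m$ as a maximal point and are otherwise new. Their lengths are at least 8 and depend only on the type. No length is used twice for one type, or for two different types.
\end{itemize}
The space $Z_x$ is connected, has height 2 and depends continuously on $x$.

Suppose $xEy$, and let $\alpha$ be a witness in both directions. For each $u$ of length $n$, the map $s\mapsto s+\alpha|n$ injects the points of type $u$ in $Z_x$ into those in $Z_y$, and vice versa. The Schr\"oder--Bernstein construction gives a bijection between them that changes each $s$ by $\pm\alpha|n$. Extend this bijection and its inverse to the attached points in the obvious way, and to each $K_j$ by $r\mapsto r+2\alpha_j$. We obtain order-preserving maps in both directions. Their compositions are $r\mapsto r+4\alpha_j$ on $K_j$, and the identity elsewhere.

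The maps $r\mapsto\max(r,\min(r+2,N))$ of the half-line satisfy Lemma \ref{lem:infinite}. They give a homotopy from the identity to $r\mapsto r+2$ that never sends a point to a smaller number. Perform it $2\alpha_j$ times in succession on $K_j$, for all $j$ simultaneously, and keep the other points fixed. By \eqref{eq:homotopy} this is a homotopy, so $Z_x\simeq Z_y$.

Conversely, let $f:Z_x\to Z_y$ be a homotopy equivalence. With the crowns removed, every point is within distance 3 of $o$, so the first homology of that part is generated by closed walks of length at most 7. The argument of Lemma \ref{lem:labels} now shows that $f$ maps each attached crown into an attached crown of the same length. Hence $f$ preserves types.

The half-line $K_j$ is the set of common lower bounds of the points of types $j$ and $j'$, so $f(K_j)\subseteq K_j$. Choose $\alpha_j$ such that $f$ sends $0\in K_j$ to a number at most $2\alpha_j$. The point $m_{x|n,0}$ of $Z_x$ is above $0\in K_j$ for all $j\leq n$. Its image $m_{x|n,s}$ therefore satisfies $2s_j-1\leq2\alpha_j$, that is, $s\leq\alpha|n$. So $(x|n,y|n,\alpha|n)\in S$ for all $n$, and $xEy$.
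\end{proof}

These spaces of height 2 are not locally finite, and the spaces of Section \ref{sec:spaces} grow exponentially. Two natural classes are thus left open.

\begin{question}
Is homotopy equivalence a complete analytic equivalence relation on locally finite spaces of height 2? Is it so on subspaces of a finite power of the Khalimsky line?
\end{question}

\begin{thebibliography}{99}

\bibitem{alexandroff} P. Alexandroff, \emph{Diskrete R\"aume}, Mat. Sbornik (N.S.) 2 (1937), 501--518.

\bibitem{arenas} F. G. Arenas, \emph{Alexandroff spaces}, Acta Math. Univ. Comenianae 68 (1999), 17--25.

\bibitem{barmak} J. A. Barmak, \emph{The fixed point property in every weak homotopy type}, arXiv:1307.1722.

\bibitem{bg} J. A. Barmak, J. Galotto, \emph{Directed systems of A-spaces and weak cores}, arXiv:2611.09886.

\bibitem{bm} J. A. Barmak, E. G. Minian, \emph{Strong homotopy types, nerves and collapses}, Discrete Comput. Geom. 47 (2012), 301--328.

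\bibitem{clader} E. Clader, \emph{Inverse limits of finite topological spaces}, Homology Homotopy Appl. 11 (2009), 223--227.

\bibitem{flr} V. Ferenczi, A. Louveau, C. Rosendal, \emph{The complexity of classifying separable Banach spaces up to isomorphism}, J. London Math. Soc. 79 (2009), 323--345.

\bibitem{huv} M. Hevessy, Y. Uyar, B. Vejnar, \emph{The complexity of connectedness relations on Polish spaces}, arXiv:2601.00601.

\bibitem{hjorth} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}, American Mathematical Society, 2000.

\bibitem{hz} H. Hoganson, J. Zomback, \emph{The complexity of proper homotopy equivalence of graphs}, arXiv:2410.00901.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{kukiela} M. Kukie{\l}a, \emph{On homotopy types of Alexandroff spaces}, Order 27 (2010), 9--21; arXiv:0901.2621.

\bibitem{ks} K. Kunen, M. Starbird, \emph{Arc components in metric continua}, Topology Appl. 14 (1982), 167--170.

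\bibitem{limilner} B. Li, E. C. Milner, \emph{A chain complete poset with no infinite antichain has a finite core}, Order 10 (1993), 55--63.

\bibitem{lr} A. Louveau, C. Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. 357 (2005), 4839--4866.

\bibitem{mccord} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966), 465--474.

\bibitem{stong} R. E. Stong, \emph{Finite topological spaces}, Trans. Amer. Math. Soc. 123 (1966), 325--340.

\bibitem{zielinski} J. Zielinski, \emph{The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math. 291 (2016), 635--645.

\end{thebibliography}

\end{document}
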